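\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={160mm,240mm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\sS}{\mathscr S}
\newcommand{\up}{\underline p}
\newcommand{\dlog}{d\log}
\newcommand{\sHom}{\mathcal Hom}
\DeclareMathOperator{\Ker}{Ker}
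\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of duality for relative logarithmic sheaves]
{A short proof of duality for relative logarithmic de Rham-Witt sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jannsen, Saito and Zhao proved a duality theorem for the logarithmic de Rham-Witt
cohomology of the complement of a simple normal crossing divisor in a smooth proper
variety of characteristic $p$. We give a short proof of the full theorem, over finite
fields and over perfect fields. The boundary is handled by one Artin-Schreier equation
and one computation with Teichm\"uller representatives. The proof uses no Milnor
$K$-theory, no Artin approximation, and no de Rham-Witt complex with log structure
or modulus.
\end{abstract}

\maketitle
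\tableofcontents

\section*{Introduction}

Fix a perfect field $k$ of characteristic $p>0$ and a smooth proper $k$-scheme $X$ of
pure dimension $d$. We write $\nu^q_{m,X}=W_m\Omega^q_{X,\log}$ for the \'etale
subsheaf of $W_m\Omega^q_X$ generated by the symbols $\dlog[x_1]\cdots\dlog[x_q]$ with
$x_i\in\cO_X^\times$. For finite $k$, Milne \cite{Mil86} showed that
$H^i(X,\nu^r_{m,X})$ and $H^{d+1-i}(X,\nu^{d-r}_{m,X})$ are dual finite groups.

Now let $j:U\hookrightarrow X$ be the complement of a reduced simple normal crossing
divisor $E$. Denote by $\Sigma$ the set of effective divisors with support $E$; it is
cofinal among the effective divisors supported in $E$. For $D\in\Sigma$, Jannsen, Saito
and Zhao \cite{JSZ} introduced the subsheaf
\[
\nu^q_m(D)=W_m\Omega^q_{X|D,\log}\subset j_*\nu^q_{m,U}
\]
generated \'etale locally by the symbols with
$x_1\in\Ker(\cO_X^\times\to\cO_D^\times)$ and $x_2,\dots,x_q\in j_*\cO_U^\times$.
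For $q=0$ this is understood to be $j_!\Z/p^m$. Their main result is the following
extension of Milne's duality \cite[Thm.~2]{JSZ}.

\begin{theoremintr}[see \S\ref{sec.finite}]\label{thm.finite}
Suppose $k$ is finite. Then all the groups $H^i(X,\nu^q_m(D))$ are finite, and
multiplication of forms induces a perfect pairing
\[
H^i(U,\nu^r_{m,U})\times\varprojlim_{D\in\Sigma}H^{d+1-i}(X,\nu^{d-r}_m(D))
\to H^{d+1}(X,\nu^d_{m,X})\xrightarrow{\Tr}\Z/p^m
\]
between a discrete group and a profinite group.
\end{theoremintr}

For connected $U$, the case $i=1$, $r=0$ identifies $\pi_1^{\rm ab}(U)/p^m$ with
$\varprojlim_DH^d(X,\nu^d_m(D))$. Over a general perfect field, let $\pi:X\to\Spec k$
be the structure map, and let $\sS(p^m)$ be the category of \'etale sheaves of
$\Z/p^m$-modules on perfect $k$-schemes. The duality then takes the following form
\cite[Thm.~3]{JSZ}.

\begin{theoremintr}[see \S\ref{sec.perfect}]\label{thm.perfect}
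Multiplication of forms induces an isomorphism in $D^b(\sS(p^m))$
\[
R\varprojlim_{D\in\Sigma}R\pi_*\nu^{d-r}_m(D)\xrightarrow{\ \cong\ }
R\sHom_{\sS(p^m)}(R\pi_*Rj_*\nu^r_{m,U},\Z/p^m)[-d].
\]
\end{theoremintr}

This paper gives a short proof of both theorems. Like Milne and Jannsen-Saito-Zhao, we
reduce to $m=1$ and apply Serre duality to two-term complexes. The difficulty lies in
three local problems along $E$, and this is where our argument differs from theirs.

\begin{enumerate}
\item One must show that a logarithmic differential form vanishing along $D$ is a sum
of relative symbols. In \cite{JSZ} this is done by refining a power series argument of
Kato \cite{Kat82} and applying Artin approximation. We write the symbols down, using
the identity
\[
y\,\dlog(y-y^p)=\dlog\prod_{i=1}^{p-1}(1-y/i)^i .
\]
\item One needs an exact sequence relating the sheaves $\nu^q_m(D)$ for different $m$.
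The proof in \cite{JSZ} uses the Bloch-Gabber-Kato theorem, the absence of $p$-torsion
in Milnor $K$-theory, and the graded pieces of its unit filtration. We deduce such a
sequence from an elementary divisibility property of symbols
(Lemma~\ref{lem.divisible}).
\item One must construct the pairing. For this, \cite{JSZ} develops a filtered version
of the Hyodo-Kato complex and resolves the pro-system $\nu^{d-r}_m(D)$ by it. For $m>1$
we do not resolve $\nu^{d-r}_m(D)$ at all. We pair it with the forms on $U$ that it
multiplies into $W_m\Omega^d_X$. By the same lemma, every form has this property for
large $D$.
\end{enumerate}
None of the results we quote involves a divisor. They are the basic properties of the
de Rham-Witt complex of a smooth scheme, the trace map, and Serre duality (in Milne's
form on the perfect site, for Theorem~\ref{thm.perfect}).

Several later papers contain other proofs. Gupta and Krishna \cite{GK} treat arbitrary
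divisors on projective $X$, by comparing pro-systems of relative Milnor $K$-sheaves and
twisted de Rham-Witt sheaves; see also Morrow \cite{Mor} for related pro-systems.
Ren and R\"ulling \cite{RR}, and Krishna and Majumder \cite{KM}, prove dualities for a
fixed modulus and recover the duality of Theorem~\ref{thm.finite} in the limit. Both
works rest on a detailed structure theory of de Rham-Witt sheaves with zeros and poles
(see also \cite{Ren}). We do not reprove those refinements; our point is that
Theorems~\ref{thm.finite} and~\ref{thm.perfect} require none of that theory.

Problems (1) and (2) are solved in \S\ref{sec.sheaves}, and problem (3) in
\S\ref{sec.pairing}. The two theorems are then proved in \S\ref{sec.finite} and
\S\ref{sec.perfect}.

\section{Relative logarithmic sheaves}\label{sec.sheaves}

All sheaves are \'etale sheaves, and all divisors are supported in $E$.

\subsection{Classical facts and notation}\label{sec.classical}
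Let $Y$ be smooth over $k$. The sheaves $W_m\Omega^q_Y$ are quasi-coherent on $W_mY$.
They carry operators $R,F,V,d$, which satisfy $FV=VF=p$, $FdV=d$, $V(x\,Fy)=(Vx)y$ and
$F\dlog[x]=\dlog[x]$. There is an injective map
$\up:W_{m-1}\Omega^q_Y\to W_m\Omega^q_Y$ with $\up R=p$ \cite[I, 3.4]{Ill}. It commutes
with the four operators, and
\begin{equation}\label{eq.projection}
(\up x)\,y=\up(x\,Ry).
\end{equation}
By \cite[I, 3.11 and 3.21]{Ill}, we have in $W_m\Omega^q_Y$
\begin{equation}\label{eq.kernels}
\Ker F^{m-1}=\Image V,\qquad \Ker F^{m-1}d=\Image F,\qquad \Ker F\subset\Ker R .
\end{equation}
The last inclusion allows us to define $C$ by $C(Fx)=Rx$; for $m=1$ this is the Cartier
operator on closed forms. Consider the complex in degrees $0$ and $1$
\[
\sK^q_{m,Y}=[\,FW_{m+1}\Omega^q_Y\xrightarrow{1-C}W_m\Omega^q_Y\,].
\]
The following two facts are standard (\cite[I, 3.26 and 5.7]{Ill},
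\cite[\S1.4, Lemmes 2 and 3]{CSS}, \cite[\S4]{Kat86}; a proof is recalled in
\S\ref{sec.base}):
\begin{gather}
\nu^q_{m,Y}\to\sK^q_{m,Y}\quad\text{is a quasi-isomorphism},\label{eq.resolution}\\
0\to\nu^q_{a,Y}\xrightarrow{\up^b}\nu^q_{a+b,Y}\xrightarrow{R^a}\nu^q_{b,Y}\to0
\quad\text{is exact}.\label{eq.levels}
\end{gather}

We call a section of $j_*W_m\Omega^q_U$ \emph{regular} if it comes from
$W_m\Omega^q_X$.

\begin{lemma}\label{lem.regular}
The map $W_m\Omega^q_X\to j_*W_m\Omega^q_U$ is injective. If $\up x$ is regular, then
so is $x$.
\end{lemma}

\begin{proof}
For $m\ge2$ the complex
\begin{equation}\label{eq.imagep}
0\to W_{m-1}\Omega^q_Y\xrightarrow{\ \up\ }W_m\Omega^q_Y
\xrightarrow{(F^{m-1},\,F^{m-1}d)}\Omega^q_Y\oplus\Omega^{q+1}_Y
\end{equation}
is exact (cf.\ \cite[Lem.~0.6]{Eke}). Indeed, by \eqref{eq.kernels} a section of the
kernel is locally $Vy$ with $F^{m-2}dy=0$, so that $y=Fz$ and $Vy=pz=\up Rz$. Now
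compare \eqref{eq.imagep} for $X$ with the direct image of \eqref{eq.imagep} for $U$.
The map on the last terms is injective. This gives the first assertion by induction on
$m$, and then the second.
\end{proof}

We compute stalks with the following notation. Let $A$ be the strict henselization of
$X$ at a geometric point. Choose \'etale coordinates $t_1,\dots,t_d$ such that
$t_1,\dots,t_e$ define the components of $E$ through the point and $t_{e+1},\dots,t_d$
are units (replace $t_i$ by $1+t_i$ if necessary). Put $\tau=t_1\cdots t_e$. Since $A$
is factorial,
\begin{equation}\label{eq.units}
A[1/\tau]^\times=A^\times\cdot t_1^{\Z}\cdots t_e^{\Z}.
\end{equation}
Let $\Lambda^\bullet$ be the exterior $\Fp$-algebra on $\dlog t_1,\dots,\dlog t_d$,
with its basis $\omega_I=\bigwedge_{i\in I}\dlog t_i$. For $\alpha\in\Z^d$ we write
$t^\alpha=\prod t_i^{\alpha_i}$, so that $\dlog t^\alpha\in\Lambda^1$.

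\subsection{Differential forms and symbols}
For any divisor $D$, effective or not, put
$\Omega^q_{X|D}=\Omega^q_X(\log E)(-D)$. If $t^n$ is a local equation of $D$, the stalk
of $\Omega^\bullet_{X|D}$ is
\begin{equation}\label{eq.monomials}
t^nA\otimes_{\Fp}\Lambda^\bullet
=\bigoplus_{\alpha:\ 0\le\alpha_i-n_i<p}A^pt^\alpha\otimes_{\Fp}\Lambda^\bullet,
\qquad d(c^pt^\alpha\lambda)=c^pt^\alpha\,\dlog t^\alpha\wedge\lambda ,
\end{equation}
where $A^p$ is the subring of $p$-th powers. This is the decomposition used in the
usual proof of the Cartier isomorphism \cite[Thm.~7.2]{Katz}. Let $Z^q_{X|D}$ and
$B^q_{X|D}$ be the cycles and boundaries of $\Omega^\bullet_{X|D}$. On each summand,
$d$ comes from an $\Fp$-linear endomorphism of $\Lambda^\bullet$. Hence $Z^q_{X|D}$ and
$\Omega^q_{X|D}/B^q_{X|D}$ are vector bundles when $\cO_X$ acts through $p$-th powers.
In particular, their sections are determined by their restrictions to $U$.

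The inverse Cartier operator is given by $C^{-1}(a\omega_I)=a^p\omega_I$. So for
$D\ge0$ it maps $\Omega^q_{X|D}$ to $\Omega^q_{X|D}/B^q_{X|D}$. The operator $C$ sends
$c^pt^{p\beta}\lambda$ to $ct^\beta\lambda$, and it kills the closed forms in the
summands with $\alpha\notin p\Z^d$, because these are exact. So for $D\le0$ it maps
$Z^q_{X|D}$ to $\Omega^q_{X|D}$.

The next statement is \cite[Thm.~1.2.1]{JSZ}, for which we give a direct proof.

\begin{theorem}\label{thm.symbols}
For $D\in\Sigma$ we have $\nu^q_1(D)=\Omega^q_{X|D}\cap j_*\nu^q_{1,U}$, and the
sequence
\[
0\to\nu^q_1(D)\to\Omega^q_{X|D}\xrightarrow{1-C^{-1}}\Omega^q_{X|D}/B^q_{X|D}\to0
\]
is exact.
\end{theorem}

\begin{proof}
We work on stalks and put $J=t^nA\subset A$. From \eqref{eq.units} and
$dJ\subset J\otimes\Lambda^1$ we get
\[
\nu^q_1(D)\subset\Omega^q_{X|D}\cap j_*\nu^q_{1,U}\subset\Ker(1-C^{-1}).
\]
The map $1-C^{-1}$ is induced by the endomorphism $\wp\otimes1$ of $J\otimes\Lambda^q$,
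where $\wp(y)=y-y^p$. As $A$ is strictly henselian, every $a\in J$ can be written
\begin{equation}\label{eq.AS}
a=\wp(y)=y(1-y^{p-1})\qquad\text{with }1-y^{p-1}\in A^\times,\text{ hence }y\in J.
\end{equation}
Indeed, any root $y$ will do if $a$ is a unit, and otherwise we take the root in the
maximal ideal. Thus $1-C^{-1}$ is surjective.

It remains to show that $(\wp\otimes1)^{-1}(B^q_{X|D})\subset\nu^q_1(D)$. The kernel
$(J\cap\Fp)\otimes\Lambda^q$ of $\wp\otimes1$ is $0$ at points of $E$ and $\Lambda^q$
at points of $U$, so it lies in $\nu^q_1(D)$. It is therefore enough to lift additive
generators of $B^q_{X|D}$ to $\nu^q_1(D)$. By \eqref{eq.monomials}, we may take as
generators
\[
a\,\dlog t^\alpha\wedge\omega_I\qquad\text{with }a=c^pt^\alpha\in J,\quad|I|=q-1 .
\]
Choose $y$ as in \eqref{eq.AS} and put $u=\prod_{i=1}^{p-1}(1-y/i)^i$. This is a unit
congruent to $1$ modulo $J$. By partial fractions, and because
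$dy=da=a\,\dlog t^\alpha$,
\[
\dlog u=\sum_{i=1}^{p-1}\frac{i\,dy}{y-i}=\frac{dy}{1-y^{p-1}}=y\,\dlog t^\alpha .
\]
So $\wp\otimes1$ maps the symbol $\dlog u\wedge\omega_I\in\nu^q_1(D)$ to the given
generator.
\end{proof}

\subsection{Change of level}
The following lemma is our only computation with Witt vectors. Its first step, the
formula for $[u]$, also occurs in the proof of \cite[Thm.~2.3.1]{JSZ}.

\begin{lemma}\label{lem.divisible}
Let $G\ge0$ be a divisor with local equation $f$. If $D\ge p^{m-1}G+E$, then
\[
\nu^q_m(D)\subset[f]\cdot W_m\Omega^q_X .
\]
\end{lemma}

\begin{proof}
The case $q=0$ is clear, so let $q\ge1$. We first note that $y\eta$ is regular whenever
$y\in W_m(\tau A)$ and $\eta$ is a product of forms $\dlog[x]$ with
$x\in A[1/\tau]^\times$. Indeed, $[\tau]\eta$ is regular by \eqref{eq.units}, since
$(\dlog[t_i])^2=0$ and $[t_i]\dlog[t_i]=d[t_i]$. Moreover $y$ is a sum of terms
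$V^i[b\tau]$ with $b\in A$, and $V^i[b\tau]\cdot\eta=V^i([b][\tau]\eta)$.

A generator of $\nu^q_m(D)$ has the form $\dlog[u]\cdot\eta$, with $\eta$ as above and
$u$ a unit congruent to $1$ modulo $f^{p^{m-1}}\tau$. All components of the Witt vector
$[u]-1$ are divisible by $f^{p^{m-1}}\tau$. Multiplication by $[f]$ multiplies the
$i$-th component by $f^{p^i}$, for $0\le i<m$. Hence $[u]=1+[f]y$ with
$y\in W_m(\tau A)$, and
\[
\dlog[u]\cdot\eta=[f]\,[u]^{-1}\bigl(d(y\eta)+y\,\dlog[f]\,\eta\bigr).
\]
Both terms in the parentheses are regular by the first paragraph.
\end{proof}

We deduce a variant of \cite[Thm.~1.1.6]{JSZ}.

\begin{theorem}\label{thm.levels}
Let $D\in\Sigma$ and $m\ge2$, and put $D'=\lceil D/p^{m-1}\rceil\in\Sigma$, each
multiplicity being rounded up. Then the sequence
\[
0\to\nu^q_1(D')\xrightarrow{\up^{m-1}}\nu^q_m(D)\xrightarrow{\ R\ }\nu^q_{m-1}(D)\to0
\]
is exact.
\end{theorem}

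\begin{proof}
We may assume $1\le q\le d$. The map $\up^{m-1}$ raises the first entry of a symbol to
the power $p^{m-1}$, so it takes $\nu^q_1(D')$ into $\nu^q_m(D)$. It is injective, $R$
is surjective on symbols, and $R\up^{m-1}=0$.

Let $x$ be a germ of $\nu^q_m(D)$ with $Rx=0$. By \eqref{eq.levels} on $U$ we have
$x=\up^{m-1}z$ with $z\in j_*\nu^q_{1,U}$. By Theorem~\ref{thm.symbols}, it suffices to
show that $z\in\Omega^q_{X|D'}$. Let $f$ be an equation of $G=D'-E$, and note that
$D\ge p^{m-1}G+E$. For $|I|=d-q$, formula \eqref{eq.projection} gives
\[
\up^{m-1}(f^{-1}z\wedge\omega_I)=[f]^{-1}\,x\prod_{i\in I}\dlog[t_i]
\ \in\ [f]^{-1}\nu^d_m(D).
\]
This form is regular by Lemma~\ref{lem.divisible}. By Lemma~\ref{lem.regular},
$f^{-1}z\wedge\omega_I$ lies in $\Omega^d_A=\tau A\otimes\Lambda^d$. Letting $I$ vary,
we see that all coefficients of $z$ lie in $f\tau A$, which is the ideal of $D'$.
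\end{proof}

\begin{corollary}\label{cor.finite}
If $k$ is finite, then $H^i(X,\nu^q_m(D))$ is finite for all $i,q,m$ and $D\in\Sigma$.
\end{corollary}

\begin{proof}
Vector bundles on $X$ have finite cohomology groups, so Theorem~\ref{thm.symbols} gives
the case $m=1$. The general case follows by induction from Theorem~\ref{thm.levels}.
\end{proof}

\section{The pairing}\label{sec.pairing}

Fix $r,s\ge0$ with $r+s=d$, and put
\[
\sP_m=j_*\sK^r_{m,U},\qquad
\sH_m=\sK^d_{m,X}=[\,W_m\Omega^d_X\xrightarrow{1-C}W_m\Omega^d_X\,].
\]
Here we used that $F$ is surjective in degree $d$, by \eqref{eq.kernels}. The complex
$\sH_m$ resolves $\nu^d_{m,X}$, and it is a subcomplex of $j_*\sK^d_{m,U}$ by
Lemma~\ref{lem.regular}. The terms of $\sK^r_{m,U}$ are quasi-coherent on $W_{m+1}U$
and $j$ is affine. So they are $j_*$-acyclic, and $\sP_m$ represents
$Rj_*\nu^r_{m,U}$.

A section $y$ of $\nu^s_{m,U}$ can be written locally as $y=F\tilde y=R\tilde y$, so
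$C(xy)=C(x)y$. Multiplication is therefore a map of complexes
$\sP_m\otimes j_*\nu^s_{m,U}\to j_*\sK^d_{m,U}$.

\begin{definition}\label{def.P}
For $D\in\Sigma$, let $\sP_m(D)\subset\sP_m$ be the subcomplex of sections whose
products with all local sections of $\nu^s_m(D)$ are regular:
\[
\sP_m(D)=\Ker\bigl(\sP_m\to\sHom(\nu^s_m(D),\ j_*\sK^d_{m,U}/\sH_m)\bigr).
\]
\end{definition}

These subcomplexes increase with $D$. By definition, multiplication gives pairings
\begin{equation}\label{eq.pairing}
\sP_m(D)\otimes\nu^s_m(D)\to\sH_m ,
\end{equation}
compatible with change of $D$.

\begin{lemma}\label{lem.P}
\begin{itemize}
\item[(i)] We have $\varinjlim_D\sP_m(D)=\sP_m$.
\item[(ii)] Let $m\ge2$ and $D'=\lceil D/p^{m-1}\rceil$. Then
$\up\sP_{m-1}(D)\subset\sP_m(D)$, and $R^{m-1}$ induces maps
\[
\sP_m(D)/\up\sP_{m-1}(D)\to\sP_1(D')
\]
whose direct limit over $D$ is a quasi-isomorphism.
\end{itemize}
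\end{lemma}

\begin{proof}
(i) For a section $x$ of $\sP_m$, locally $[\tau]^nx$ is regular for some $n\ge0$. By
Lemma~\ref{lem.divisible}, $x$ lies in $\sP_m(D)$ as soon as $D\ge(p^{m-1}n+1)E$.

(ii) The inclusion follows from \eqref{eq.projection}. For $x\in\sP_m(D)$ and
$z\in\nu^s_1(D')$, the form $\up^{m-1}((R^{m-1}x)z)=x\cdot\up^{m-1}z$ is regular. Hence
$R^{m-1}x\in\sP_1(D')$ by Lemma~\ref{lem.regular}. By (i), the direct limit of the maps
is $\sP_m/\up\sP_{m-1}\to\sP_1$. This is a quasi-isomorphism, as one sees by applying
$Rj_*$ to \eqref{eq.levels}.
\end{proof}

Cup product along \eqref{eq.pairing}, together with (i), now defines the pairing
\[
H^i(U,\nu^r_{m,U})\times\varprojlim_DH^{d+1-i}(X,\nu^s_m(D))\to H^{d+1}(X,\nu^d_{m,X}).
\]

\begin{remark}
This is the pairing of \cite[\S3]{JSZ}. That pairing is defined on another exhaustive
system of subcomplexes of $\sP_m$, and on logarithmic forms in the second variable it
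is also given by multiplication.
\end{remark}

\section{Duality over finite fields}\label{sec.finite}

Here $k$ is finite. We put
\[
\Gamma=R\Gamma(X,-),\qquad M^*=R\Hom_{\Z/p^m}(M,\Z/p^m)[-d-1],
\]
and form homotopy limits in the derived $\infty$-category. We use two global facts.

\begin{itemize}
\item[(T)] There are trace maps $\Tr:\Gamma\sH_m\to\Z/p^m[-d-1]$, under which
$\up:\sH_{m-1}\to\sH_m$ corresponds to $p:\Z/p^{m-1}\to\Z/p^m$ \cite[\S1]{Mil86}.
\item[(S)] If $\sL\times\sL'\to\Omega^d_X$ is a perfect pairing of vector bundles, then
$\sL[-1]\otimes\sL'\to\Omega^d_X[-1]\subset\sH_1$ and $\Tr$ induce an isomorphism
$\Gamma\sL'\cong(\Gamma\sL[-1])^*$.
\end{itemize}
Statement (S) is Serre duality, since the map $H^d(X,\Omega^d_X)\to\Fp$ induced by
$\Tr$ is Serre's trace followed by $\Tr_{k/\Fp}$.

Let $\sP(D)$ be a direct system and $\sN(D)$ an inverse system of two-term complexes of
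$\Z/p^m$-sheaves, with compatible pairings $\sP(D)\otimes\sN(D)\to\sH_m$. Since
$\Gamma$ commutes with filtered direct limits of such complexes, the trace gives a map
\begin{equation}\label{eq.theta}
R\varprojlim_D\Gamma\sN(D)\to R\varprojlim_D(\Gamma\sP(D))^*
=\bigl(\Gamma\varinjlim_D\sP(D)\bigr)^*.
\end{equation}
Call the pair $(\sP,\sN)$ \emph{perfect} if \eqref{eq.theta} is an isomorphism. This
notion has three formal properties.

\begin{itemize}
\item[(a)] It is unaffected by cofinal reindexing, by a quasi-isomorphism
$\sN'\to\sN$, and by a map $\sP'\to\sP$ that is a quasi-isomorphism in the direct
limit.
\item[(b)] Suppose that subsystems $\sP'\subset\sP$ and $\sN'\subset\sN$ annihilate
each other. If $(\sP/\sP',\sN')$ and $(\sP',\sN/\sN')$ are perfect, then so is
$(\sP,\sN)$. Indeed, the three maps \eqref{eq.theta} form a morphism of exact
triangles.
\item[(c)] For $a\le m$, a perfect pair of level $a$ remains perfect after composition
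with $\up^{m-a}:\sH_a\to\sH_m$. This follows from (T) and adjunction, because
$R\Hom_{\Z/p^m}(\Z/p^a,\Z/p^m)=\Z/p^a$.
\end{itemize}

\begin{theorem}\label{thm.duality}
The pair $(\sP_m(D),\nu^s_m(D))_{D\in\Sigma}$ is perfect. In other words,
\eqref{eq.pairing} induces an isomorphism
\[
R\varprojlim_D\Gamma\nu^s_m(D)\xrightarrow{\ \cong\ }(\Gamma Rj_*\nu^r_{m,U})^*.
\]
\end{theorem}

\begin{proof}
\textbf{Step 1: reduction to $m=1$.}
Let $m\ge2$ and assume the theorem at lower levels. By \eqref{eq.projection}, the
subsystems $\up\sP_{m-1}(D)$ and $\up^{m-1}\nu^s_1(D')$ annihilate each other. By
Theorem~\ref{thm.levels}, the two pairs in (b) are
\[
\bigl(\sP_m(D)/\up\sP_{m-1}(D),\ \nu^s_1(D')\bigr)
\qquad\text{and}\qquad
\bigl(\sP_{m-1}(D),\ \nu^s_{m-1}(D)\bigr),
\]
with the pairings $(x,z)\mapsto\up^{m-1}((R^{m-1}x)z)$ and $(x,y)\mapsto\up(xy)$. The
first is perfect by the case of level $1$, using (c), (a) and Lemma~\ref{lem.P}(ii).
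The second is perfect by the case of level $m-1$ and (c).

\medskip
\textbf{Step 2: the case $m=1$.}
This step is Milne's argument \cite{Mil76}, twisted by $D$ as in \cite[\S4]{JSZ}. Put
\[
\sF(D)=[\,Z^r_{X|E-D}\xrightarrow{1-C}\Omega^r_{X|E-D}\,],\qquad
\sG(D)=[\,\Omega^s_{X|D}\xrightarrow{1-C^{-1}}\Omega^s_{X|D}/B^s_{X|D}\,].
\]
Since $\Omega^d_{X|E}=\Omega^d_X$, we can define $\sF(D)\otimes\sG(D)\to\sH_1$ by
$x\wedge y$ in bidegrees $(0,0)$ and $(1,0)$, and by $-C(x\wedge y)$ in bidegree
$(0,1)$. This is well defined because $C$ kills exact forms. It is a map of complexes
because $C(x\wedge C^{-1}y)=Cx\wedge y$ for closed $x$.

On $\nu^s_1(D)\subset\sG(D)$ this pairing is multiplication, so
$\sF(D)\subset\sP_1(D)$. Also $\varinjlim_D\sF(D)=\sP_1$, and $\sG(D)$ resolves
$\nu^s_1(D)$ by Theorem~\ref{thm.symbols}. By (a), it suffices to show that
$(\sF,\sG)$ is perfect. Apply (b) to the terms of degree $1$. By (S), we only need the
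two pairings of vector bundles
\begin{align*}
\Omega^r_{X|E-D}\times\Omega^s_{X|D}&\to\Omega^d_X,&(x,y)&\mapsto x\wedge y,\\
Z^r_{X|E-D}\times\Omega^s_{X|D}/B^s_{X|D}&\to\Omega^d_X,&(x,y)&\mapsto C(x\wedge y)
\end{align*}
to be perfect. In the second, $\cO_X$ acts on both factors through $p$-th powers.

For the first pairing this is clear. For the second, note that $C(x\wedge y)$ is
perfect on $\Omega^r_{X|E-D}\times\Omega^s_{X|D}$, for all $r+s=d$. Indeed, the basis
$t^\alpha\omega_I$ of \eqref{eq.monomials} is dual, up to signs, to the basis
$(t_1\cdots t_d)^pt^{-\alpha}\omega_{I^c}$, where $I^c$ is the complement of $I$. As
$C(x\wedge dz)=\pm C(dx\wedge z)$, it follows that $Z^r_{X|E-D}$ is the annihilator of
$B^s_{X|D}$. Hence it is dual to the vector bundle $\Omega^s_{X|D}/B^s_{X|D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.finite}]
The finiteness is Corollary~\ref{cor.finite}. It implies that the $\varprojlim^1$ terms
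vanish. As $\Z/p^m$ is self-injective, taking $H^{d+1-i}$ in Theorem~\ref{thm.duality}
gives a bijection
\[
\varprojlim_DH^{d+1-i}(X,\nu^s_m(D))\to\Hom(H^i(U,\nu^r_{m,U}),\Z/p^m).
\]
Each class on $U$ comes from $H^i(X,\sP_m(D))$ for some $D$, so pairing with it factors
through $H^{d+1-i}(X,\nu^s_m(D))$. The bijection is therefore continuous. Both sides
are compact Hausdorff, so it is a homeomorphism. Pontryagin duality then identifies
$H^i(U,\nu^r_{m,U})$ with the continuous dual of the inverse limit.
\end{proof}

\section{Duality over perfect fields}\label{sec.perfect}

Now $k$ is any perfect field. The sheaves in Theorem~\ref{thm.perfect} live on the
relative perfect \'etale site. Its objects are the pairs $(T,Y)$, with $T$ a perfect
$k$-scheme and $Y$ \'etale over $X_T$, and $\nu^q_m(D)$ is defined on each $X_T$ by
symbols as before. Exactness and the functors $R^ij_*$ can be computed on the small
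\'etale sites of the schemes $X_T$. So we first check that our local results hold
there.

\subsection{Base change to a perfect scheme}\label{sec.base}
Let $A$ be a strictly henselian local ring of $X_T$, with coordinates $t_i$ pulled back
from $X$. As $T$ is perfect, the $t_i$ are still a $p$-basis. So \eqref{eq.monomials}
holds, and the vector bundles $Z^q_{X|D}$ and $\Omega^q_{X|D}/B^q_{X|D}$ commute with
base change. The results of \cite[I, \S3]{Ill} are proved for smooth schemes over any
perfect base. They give the injectivity of $\up$, the formulas \eqref{eq.kernels}, and
the surjectivity of $R-F$, hence that of $1-C$. It remains to check \eqref{eq.units},
\eqref{eq.resolution} and \eqref{eq.levels}.

\begin{lemma}
Formula \eqref{eq.units} holds on $X_T$ for every reduced $k$-scheme $T$.
\end{lemma}

\begin{proof}
Let $ab=\tau^N$ with $a,b\in A$. We must show that $a$ is a unit times a monomial. By a
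limit argument we may assume $T$ is of finite type. The $(t_1,\dots,t_e)$-adic
completion $\hat A$ is then faithfully flat over $A$. Since the strata of $E_T$ are
smooth over $T$, we have $\hat A\cong A_0[[t_1,\dots,t_e]]$ with $(A_0,\mathfrak m)$
local and reduced.

For each prime $\mathfrak p$ of $A_0$, the images of $a$ and $b$ in
$\kappa(\mathfrak p)[[t_1,\dots,t_e]]$ are units times monomials
$t^{\alpha(\mathfrak p)}$ and $t^{\beta(\mathfrak p)}$, whose product is $\tau^N$. The
coefficient of $t^{\alpha(\mathfrak m)}$ in $a$ is a unit of $A_0$, so
$\alpha(\mathfrak p)\le\alpha(\mathfrak m)$ componentwise. Likewise
$\beta(\mathfrak p)\le\beta(\mathfrak m)$, so $\alpha$ is constant. As $A_0$ is
reduced, $a\in t^\alpha\hat A^\times$. By faithful flatness, $a\in t^\alpha A^\times$.
\end{proof}

The proofs of Lemma~\ref{lem.regular} and Theorem~\ref{thm.symbols} now apply to $X_T$.
The two remaining facts are usually stated over a field, so we include a proof.

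\begin{lemma}
Statements \eqref{eq.resolution} and \eqref{eq.levels} hold on $X_T$ for perfect $T$.
\end{lemma}

\begin{proof}
Let $N_m\supset\nu^q_m$ be the kernel of $1-C$. Theorem~\ref{thm.symbols} with
$E=\emptyset$ gives $N_1=\nu^q_1$. Let $m\ge2$, and let $x\in N_m$ satisfy
$R^{m-1}x=0$. Locally $x=F\tilde x=R\tilde x$, so $F^{m-1}dx=0$ and
$F^{m-1}x=R^{m-1}x=0$. Thus $x=\up y$ by \eqref{eq.imagep}. From $\up C=V$ we get
$Vx=\up x$, hence $Vy=\up y$, hence $F^{m-2}dy=F^{m-1}dVy=0$. So $Cy$ is defined, and
it equals $y$.

Therefore $0\to N_{m-1}\to N_m\to N_1$ is exact. Since $\nu^q_m\to\nu^q_1$ is
surjective, induction gives $N_m=\nu^q_m$. This proves \eqref{eq.resolution}, and
\eqref{eq.levels} for $b=1$. The case of general $b$ follows by iteration, as $\up$ is
injective and commutes with $R$.
\end{proof}

Consequently the sheaf-theoretic results of \S\ref{sec.sheaves} and
\S\ref{sec.pairing} hold on the relative perfect site, with the same proofs. In
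Definition~\ref{def.P}, $\sHom$ is taken on that site.

\subsection{Proof of the duality theorem}
We now put
\[
\Gamma=R\pi_*,\qquad M^*=R\sHom_{\sS(p^m)}(M,\Z/p^m)[-d].
\]
The two global facts take the following form, both due to Milne.

\begin{itemize}
\item[(T)] There are trace maps $R\pi_*\nu^d_{m,X}\to\Z/p^m[-d]$, under which $\up$
corresponds to $p$ \cite[\S1]{Mil86}.
\item[(S)] A perfect pairing $\sL\times\sL'\to\Omega^d_X$ of vector bundles on $X$
induces, through $\Omega^d_X[-1]\subset\sH_1$ and the trace, an isomorphism
$R\pi_*\sL'\cong R\sHom_{\sS(p)}(R\pi_*\sL,\Z/p)[1-d]$
(\cite[Prop.~2.1]{Mil76}, \cite[Lem.~3.6]{Ber}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.perfect}]
The functor $R\pi_*$ commutes with filtered direct limits of two-term complexes, since
$\pi$ is quasi-compact and separated. The proof of Theorem~\ref{thm.duality} used only
this property of $\Gamma$, the facts (T) and (S), and the local results. It therefore
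applies word for word and gives the required isomorphism.

Finally, both sides are bounded. For affine perfect $T$, Theorems~\ref{thm.symbols}
and~\ref{thm.levels} show that $R\Gamma(X_T,\nu^s_m(D))$ has cohomology only in degrees
$0,\dots,d+1$. Its homotopy limit over $D$ has cohomology only in degrees
$0,\dots,d+2$. Sheafifying in $T$ gives the same bound for
$R\varprojlim_DR\pi_*\nu^s_m(D)$.
\end{proof}

\end{document}
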